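\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Ex}[thm]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\bL}{\boldsymbol\Lambda}
\DeclareMathOperator{\diam}{diam}

\title{Critical Self-Similar Markov Trees:\\ a Short Proof of Compactness and Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

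\begin{abstract}
Curien, Hu and Qian proved that the gluing construction of self-similar Markov trees still gives a compact tree when the cumulant function has minimum zero, and they computed the Hausdorff dimension of its leaves. We give a short, self-contained proof of their theorem. Compactness and the upper bound on the dimension follow from a single tail estimate, proved by induction on generations with an explicit combination of three powers. The lower bound comes from percolation and needs no Cram\'er condition.
\end{abstract}

\section{Introduction}

The self-similar Markov trees (ssMt) of Bertoin, Curien and Riera \cite{BCR} record the genealogy of particles whose sizes follow self-similar Markov processes. They extend the fragmentation trees of Haas and Miermont \cite{HM} by allowing particles to grow. An ssMt is a family of laws $(\QQ_x)_{x>0}$ of compact rooted real trees $(T,d_T,\rho)$ carrying an upper semi-continuous \textbf{decoration} $g:T\to\mathbb R_+$, with $g(\rho)=x$ under $\QQ_x$. Two properties are required.
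\begin{enumerate}
\item \textbf{Markov property.} Given the decorated tree up to a height $h>0$, the subtrees above that height are independent, and one whose root has decoration $y$ has law $\QQ_y$.
\item \textbf{Self-similarity.} For some $\alpha>0$, multiplying distances by $x^\alpha$ and decorations by $x$ maps $\QQ_1$ to $\QQ_x$.
\end{enumerate}

The construction of \cite{BCR}, recalled in Section \ref{sec:background}, starts from a \textbf{characteristic quadruplet} $(\sigma^2,\mathrm a,\bL;\alpha)$. Here $\bL$ is a $\sigma$-finite measure on sequences $\mathbf y=(y_0,(y_1,y_2,\dots))$ in $[-\infty,\infty)$ such that $y_1\ge y_2\ge\cdots$ and $y_j\to-\infty$. It integrates $1\wedge y_0^2$, and $\bL(y_1>r)<\infty$ for every real $r$. Put
\begin{align*}
\psi(\gamma)&=\tfrac12\sigma^2\gamma^2+\mathrm a\gamma+\int\big(\e^{\gamma y_0}-1-\gamma y_0\mathbf 1_{\{|y_0|\le1\}}\big)\,\bL(\dd\mathbf y),\\
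\kappa(\gamma)&=\psi(\gamma)+\int\sum_{j\ge1}\e^{\gamma y_j}\,\bL(\dd\mathbf y),
\end{align*}
where $\e^{\gamma\cdot(-\infty)}=0$ for all $\gamma\ge0$. The monograph \cite{BCR} treats the subcritical case, in which the \textbf{cumulant function} $\kappa$ takes a negative value. Curien, Hu and Qian \cite{CHQ} treat the following case. (They write $\omega_-$ for $\omega$ and ask for two derivatives.)

\begin{Assump}[Criticality]\label{A}
The function $\kappa$ is non-negative on $[0,\infty)$ and has a zero $\omega\ge0$ at which it is differentiable. For some $\gamma_1>\omega$ we have $\psi(\gamma_1)<0$ and $\kappa(\gamma_1)<\infty$.
\end{Assump}

We give a new proof of their main result, \cite[Theorem 1.2]{CHQ}. By \emph{survival} we mean that every generation of the underlying population is non-empty.

\begin{thm}[Critical ssMt]\label{main}
Suppose that Assumption \ref{A} holds and that the number of children of an individual is not a.s.\ equal to one. Then the construction of \cite{BCR} yields laws $(\QQ_x)_{x>0}$ of compact decorated trees with the Markov and self-similarity properties. For every $x>0$, the set $\partial T$ of leaves satisfies
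\[
\dim_{\mathrm H}(\partial T)=\frac{\omega}{\alpha}\qquad\text{a.s.\ on survival},
\]
and it is countable on extinction.
\end{thm}

The additional Cram\'er condition used for the dimension in \cite[Assumption 3.5]{CHQ} is not needed. The two provisos, on single children and on survival, are left implicit in \cite{CHQ}, and Section \ref{sec:examples} shows that the statement fails without them. Survival is almost sure if every individual has a child, for instance if $\bL(y_0=-\infty)=0$.

In \cite{CHQ}, compactness is deduced from the theorem of A\"id\'ekon, Hu and Shi \cite{AHS} on the discounted tree sums of Aldous and Bandyopadhyay \cite{AB}. That theorem is proved by bounding the local times of a branching random walk along all rays at once, with stopping lines and gambler's ruin estimates. For the upper bound on the dimension, \cite{CHQ} reworks this argument to bound moments of the height below a barrier. The lower bound is transferred by a coupling from the subcritical dimension theorem of \cite{BCR}. Sharper criteria for discounted sums have been obtained by Zhang \cite{Zh}, by chaining when the discounts are deterministic, and by Skiredj and Berrada \cite{SB}, by potential estimates for killed walks.

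We use none of these results. Beyond basic facts on martingales and Poisson measures, we need only the survival criterion for Galton--Watson processes and the fact that a non-degenerate centred random walk is unbounded above.

\paragraph{A supersolution with a negative term.}
The height of the tree is at most the lifetime of the ancestor plus the largest height among the subtrees of its children. In the subcritical case, summing over the children contracts a suitable power tail $t^{-p}$, and the gain pays for the lifetime. In the critical case no power is contracted. With $D=\omega/\alpha$, the power $t^{-D}$ is preserved and $t^{-D-\delta}$ is strictly expanded. But an expanded term is a gain if it carries a minus sign. We therefore compare the tail with
\[
\phi(t)=t^{-D}-t^{-D-\delta}+t^{-D-2\delta},
\]
whose last term is there to keep $\phi$ positive. A union bound and an induction then give
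\[
\QQ_x\big(\mathrm{Height}(T)>t\big)\le Kx^\omega t^{-D}.
\]

This bound can also be extracted from \cite[Lemmas 3.3 and 3.8]{CHQ}; our contribution is the direct proof. Tails of this order were found by other methods for the critical linear and maximum recursions \cite{BK,Mas}. Induction against a supersolution is a standard device for distributional equations, see e.g.\ \cite[Lemma 6.1]{AD}, and subtracting a slightly faster decaying term is familiar from comparison functions for KPP travelling waves. Our lower bound on the dimension adapts the percolation method of Lyons \cite{Ly90}, as applied in \cite[Chapter 5]{LP} to a theorem of Falconer \cite{Fal}.

Section \ref{sec:construction} contains the tail estimate and the construction, and Section \ref{sec:dimension} computes the dimension.

\section{Background and construction of the tree}\label{sec:construction}

\subsection{Background}\label{sec:background}

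\noindent\textbf{One individual.}
Let $\mathbf N$ be a Poisson measure with intensity $\dd s\,\bL(\dd\mathbf y)$ and $B$ an independent Brownian motion. The L\'evy--It\^o construction, applied to $B$ and the coordinates $y_0$, gives a L\'evy process $\xi$ with $E[\e^{\gamma\xi(s)}]=\e^{s\psi(\gamma)}$. It is sent to $-\infty$ at the time $\zeta\le\infty$ of the first atom with $y_0=-\infty$. Lamperti's time change defines a lifetime $z$ and a decoration $f$ on $[0,z]$:
\[
I(s)=\int_0^s\e^{\alpha\xi(r)}\,\dd r,\qquad z=I(\zeta),\qquad f(I(s))=\e^{\xi(s)}\quad(s<\zeta),\qquad f(z)=0.
\]
For each atom $(s,\mathbf y)$ of $\mathbf N$ with $s\le\zeta$ and each $j\ge1$ with $y_j>-\infty$, a child of \emph{type} $\e^{\xi(s-)+y_j}$ is born at age $I(s)>0$. Let $\eta$ be the point measure of these ages and types, and $P_1$ the law of $(f,\eta)$. The law $P_x$ is obtained by multiplying ages by $x^\alpha$, and decorations and types by $x$.

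The labelling of the children does not affect the law of the tree. We group them according to $\lfloor y_j\rfloor$, number each group chronologically (breaking ties by $j$), and encode the resulting pair of integers by one positive integer. A label is then known at birth and is unchanged by scaling.

\medskip\noindent\textbf{The population.}
Individuals are finite words $u$ of positive integers, $|u|$ is the generation of $u$, and $u\preceq v$ means that $u$ is a prefix of $v$. Under $\PP_x$ the ancestor $\varnothing$ has type $\chi(\varnothing)=x$. Each individual $u$ receives an independent sample from $P_1$, rescaled by its type $\chi(u)$. This gives a pair $(f_u,\eta_u)$ with lifetime $z_u$, and $\eta_u$ specifies the children $ui$ and their types. Sums and suprema run only over individuals that are born, and $\sup\emptyset=0$. We write $\PP=\PP_1$ and $\F_n=\sigma((f_u,\eta_u):|u|<n)$. Given $\F_n$, the populations issued from the individuals $u$ of generation $n$ are independent, with laws $\PP_{\chi(u)}$.

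\medskip\noindent\textbf{Gluing.}
Represent $u$ by a segment of length $z_u$, called its \emph{branch}, and attach the origin $\rho_u$ of this segment to the parent's branch at the age of birth. Let $T^\circ$ be the resulting real tree and $T$ its completion, rooted at $\rho=\rho_\varnothing$. The decoration $g$ at a point of $T^\circ$ is the supremum of $f_u(t)\vee f_u(t-)$ over the pairs $(u,t)$ glued there, and $g=0$ on $T\setminus T^\circ$.

Let $T_u^\circ$ be the union of the branches $v\succeq u$, and $T_u$ its closure. Since $T_u$ is attached to the other branches only at $\rho_u$,
\begin{equation}\label{cut}
d_T(a,b)=d_T(a,\rho_u)+d_T(\rho_u,b)
\end{equation}
whenever $a\in T_u$ and $b$ is in the closure of the union of the branches $v\not\succeq u$.

We control lengths and decorations together through
\[
Z_u=z_u+(\sup f_u)^\alpha,\qquad H_u=\sup_{v\succeq u}\ \sum_{u\preceq w\preceq v}Z_w,\qquad H=H_\varnothing .
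\]
Every point of $T_u$ is within distance $H_u$ of $\rho_u$, and $H_u$ is non-increasing along lineages. A family of non-negative real numbers is \emph{null} if, for each $\eps>0$, only finitely many of them exceed $\eps$.

\begin{lem}\label{glue}
If $(H_u)$ is a null family, then $T$ is compact and $g$ is upper semi-continuous.
\end{lem}

\begin{proof}
The branch of $\varnothing$ and the finitely many branches with $H_u>\eps$ form a compact set within distance $\eps$ of every point. Hence the complete space $T$ is totally bounded. Since $\sup f_u\le H_u^{1/\alpha}$, the set $\{g\ge\eps\}$ is a finite union of compact sets.
\end{proof}

The hypothesis of the lemma also implies the two gluing conditions of \cite{BCR}: the family $(z_u+\sup f_u)$ is null, and the series $\sum z_u$ along infinite lineages converge uniformly.

\subsection{The critical tree}

We begin with two standard computations for one individual; compare \cite{BCR}. Since $\psi$ is convex and $\psi(0)\le0$, we have $\psi<0$ on $(0,\gamma_1]$.

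\begin{lem}\label{moment}
We have $\EE[Z_\varnothing^p]<\infty$ for $0<p<\gamma_1/\alpha$.
\end{lem}

\begin{proof}
Let $V_k=\sup_{s\ge k}\e^{\alpha\xi(s)}$, so that $Z_\varnothing\le V_0+\sum_{k\ge0}V_k$. The maximal inequality for the supermartingale $\e^{\gamma_1\xi}$ gives $\PP(V_0>t)\le t^{-\gamma_1/\alpha}$, so $\EE[V_0^p]<\infty$. By independence of increments, $\EE[V_k^p]=\e^{k\psi(\alpha p)}\EE[V_0^p]$, which decays geometrically. Conclude by Minkowski's inequality if $p\ge1$, and by subadditivity of $t\mapsto t^p$ if $p<1$.
\end{proof}

Next, for $0\le\gamma\le\gamma_1$ the compensation formula gives
\begin{equation}\label{mellin}
\M(\gamma):=\EE\Big[\sum_i\chi(i)^\gamma\Big]=\int_0^\infty\big(\kappa(\gamma)-\psi(\gamma)\big)\,\e^{s\psi(\gamma)}\,\dd s,
\end{equation}
which equals $1+\kappa(\gamma)/|\psi(\gamma)|$ when $\gamma>0$. The mean number of children is $\M(0)$. If $\M(0)\le1$, the population is a.s.\ finite, because the case of exactly one child is excluded. Then $(H_u)$ is null and $\partial T$ is finite. Only the Markov and scaling properties remain, and their proof below covers this case too.

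\emph{From now on we assume $\M(0)>1$.} By \eqref{mellin} this forces $\kappa(0)>0$, so $\omega>0$ and $\M(\omega)=1$. In particular $\M$ is not constant. Thus types other than $1$ occur, and $\M$ is strictly convex where it is finite. As $\M\ge1$ on $(0,\gamma_1]$, it follows that
\begin{equation}\label{strict}
\M(\omega)=1,\qquad \M(\gamma)>1\quad\text{for }\gamma\in(0,\gamma_1]\setminus\{\omega\}.
\end{equation}
By Assumption \ref{A}, $\M$ is finite on $[\omega,\gamma_1]$ and in a neighbourhood of $\omega$. Recall that $D=\omega/\alpha$. The following estimate is the heart of the proof.

\begin{prop}[Tail estimate]\label{tail}
There is $K<\infty$ such that $\PP_x(H>t)\le Kx^\omega t^{-D}$ for all $x,t>0$.
\end{prop}

\begin{proof}
By scaling we may take $x=1$. Fix $p\in(D,\gamma_1/\alpha)$, and then $\delta>0$ such that $D+2\delta\le p(1-2\delta)$. The numbers $m_1=\M(\omega+\alpha\delta)$ and $m_2=\M(\omega+2\alpha\delta)$ are finite, and $m_1>1$ by \eqref{strict}. Let
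\[
\phi(t)=t^{-D}\big(1-t^{-\delta}+t^{-2\delta}\big)\ \ge\ \tfrac34\,t^{-D},\qquad t>0.
\]
For $t>1$ put $s=t(1-t^{-2\delta})$. As $t\to\infty$,
\[
\EE\Big[\sum_i\phi\big(s\chi(i)^{-\alpha}\big)\Big]=s^{-D}\big(1-m_1s^{-\delta}+m_2s^{-2\delta}\big)=\phi(t)-(m_1-1)\,t^{-D-\delta}+O(t^{-D-2\delta}).
\]
By Lemma \ref{moment}, $\PP(Z_\varnothing>t-s)\le\EE[Z_\varnothing^p]\,t^{-p(1-2\delta)}=O(t^{-D-2\delta})$. Since $m_1>1$, there is therefore $t_0>1$ such that
\begin{equation}\label{super}
\PP(Z_\varnothing>t-s)+\EE\Big[\sum_i\phi\big(s\chi(i)^{-\alpha}\big)\Big]\le\phi(t)\qquad\text{for }t\ge t_0 .
\end{equation}
Take $K=\frac43t_0^D>1$, so that $K\phi\ge1$ on $(0,t_0]$.

Define $H^{(n)}$ like $H$, with the supremum restricted to $|v|<n$. We show by induction that $\PP(H^{(n)}>t)\le K\phi(t)$ for all $t>0$. This is clear for $H^{(0)}=0$. We have
\[
H^{(n+1)}=Z_\varnothing+\sup_i\chi(i)^\alpha\widetilde H_i,
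\]
where the $\widetilde H_i$ are copies of $H^{(n)}$ independent of $\F_1$. For $t\le t_0$ there is nothing to prove. For $t>t_0$, the event $H^{(n+1)}>t$ requires $Z_\varnothing>t-s$, or $\widetilde H_i>s\chi(i)^{-\alpha}$ for some $i$. The induction hypothesis and \eqref{super} give
\[
\PP(H^{(n+1)}>t)\le\PP(Z_\varnothing>t-s)+K\,\EE\Big[\sum_i\phi\big(s\chi(i)^{-\alpha}\big)\Big]\le K\phi(t).
\]
As $H^{(n)}\uparrow H$, we obtain $\PP(H>t)\le K\phi(t)\le Kt^{-D}$ for $t\ge1$. For $t<1$ the claim is trivial.
\end{proof}

The process $W_n=\sum_{|u|=n}\chi(u)^\omega$ is a non-negative $(\F_n)$-martingale with mean $1$ under $\PP$. The next fact is classical \cite{Big,Ly97,Shi}, and we include the usual short argument.

\begin{lem}\label{additive}
Almost surely, $W_n\to0$.
\end{lem}

\begin{proof}
The martingale has a finite limit $W_\infty$, so $\sup_u\chi(u)^\omega\le\sup_nW_n<\infty$. Let $S$ be the random walk from $0$ with step law given by $E[F(S_1)]=\EE[\sum_i\chi(i)^\omega F(\log\chi(i))]$. The function $E[\e^{\lambda S_1}]=\M(\omega+\lambda)$ is finite near $\lambda=0$ and has a strict minimum there. So $S$ is centred and non-degenerate, hence unbounded above. For $c>1$, conditioning successively on the generations gives
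\[
\EE\big[W_n\mathbf 1_{\{\sup_u\chi(u)\le c\}}\big]\le\EE\Big[\sum_{|u|=n}\chi(u)^\omega\mathbf 1_{\{\chi(v)\le c\ \forall v\preceq u\}}\Big]=P\Big(\max_{k\le n}S_k\le\log c\Big)\longrightarrow0 .
\]
By Fatou's lemma, $W_\infty=0$ a.s.\ on $\{\sup_u\chi(u)\le c\}$. Let $c\to\infty$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{main}]
\emph{Compactness.} By scaling, take $x=1$. Fix $\eps>0$ and let $J_n$ be the number of individuals $u$ of generation $n$ with $H_u>\eps$. Proposition \ref{tail} gives
\[
\EE[J_n\mid\F_n]\le K\eps^{-D}W_n .
\]
Hence every $J_n$ is finite, and $\PP(J_n\ge1)\le\EE[1\wedge K\eps^{-D}W_n]\to0$ by Lemma \ref{additive}. Since $J_n=0$ implies $J_{n+1}=0$, the sum $\sum_nJ_n$ is a.s.\ finite. So $(H_u)$ is a.s.\ null and Lemma \ref{glue} applies. Let $\QQ_x$ be the law of $(T,d_T,\rho,g)$ under $\PP_x$.

\emph{Self-similarity.} The population under $\PP_x$ is by definition a rescaling of the population under $\PP_1$, and gluing commutes with rescaling.

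\emph{Markov property.} Consider first one individual and a fixed age $t\ge0$. By the compensation formula, a.s.\ no birth and no jump of $f$ occurs at age $t$, because $\{s\le\zeta:I(s)=t\}$ has Lebesgue measure zero. Moreover, given the life up to age $t$ and on $\{t<z\}$, the rest of the life has law $P_{f(t)}$. This is the strong Markov property of $(B,\mathbf N)$ at the stopping time $I^{-1}(t)$.

Now fix $h>0$. The birth height $b_u=d_T(\rho,\rho_u)$ is $\F_{|u|}$-measurable, so both facts apply to $u$ with $t=h-b_u$ when $b_u\le h$. By the first, the subtrees above height $h$ correspond to the individuals with $b_u<h<b_u+z_u$. The subtree of such a $u$ consists of the rest of its branch with everything grafted on it, and its root has decoration $x_u=f_u(h-b_u)$.

Sample the population in two stages. First sample, generation by generation, the lives stopped at height $h$. This is possible because the label, type and birth height of a child born below $h$ are determined by the stopped life of its parent. This stage determines the decorated tree up to height $h$. Then sample the remainders of the unfinished lives and all the descendants born from them. By the second fact, given the first stage these form independent populations with laws $\PP_{x_u}$, up to relabelling. The subtrees above $h$ are thus conditionally independent with laws $\QQ_{x_u}$.
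\end{proof}

\subsection{Examples}\label{sec:examples}

The following examples explain the provisos in Theorem \ref{main}. They are not used in the proof.

\begin{Ex}[A single lineage]
Take $\sigma=\mathrm a=0$ and $\bL=\delta_{(-\infty,(0,-\infty,\dots))}$. Then $\psi\equiv-1$ and $\kappa\equiv0$, so Assumption \ref{A} holds, yet $T$ is a half-line. The gluing conditions in fact fail whenever Assumption \ref{A} holds and there is a.s.\ exactly one child. The log-types then form a random walk with mean step $\lim_{\gamma\downarrow0}(\M(\gamma)-1)/\gamma\ge0$, so the types do not tend to zero.
\end{Ex}

\begin{Ex}[Extinction]
Take $\sigma=1$, $\mathrm a=-\sqrt2$ and
\[
\bL=2\delta_{(-\infty,(0,0,-\infty,\dots))}+\delta_{(-\infty,(-\infty,\dots))}.
\]
Then $\kappa(\gamma)=\frac12(\gamma-\sqrt2)^2$ and $\psi=\kappa-4$, so all the assumptions of \cite[Theorem 1.2]{CHQ} hold with $\omega=\sqrt2$. With probability $1/3$ the ancestor has no child and $T$ is a segment.
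\end{Ex}

\section{Dimension of the set of leaves}\label{sec:dimension}

By scaling we work under $\PP$. Let $L=T\setminus T^\circ$ and $L_u=T_u\setminus T_u^\circ$. Removing a point of $L$ does not disconnect $T$, since $T^\circ$ is connected and dense. So the points of $L$ are leaves. Any other leaf is an endpoint of a branch, and there are countably many of those. It is therefore enough to study $L$. For every $n$,
\begin{equation}\label{cover}
L=\bigcup_{|u|=n}L_u .
\end{equation}
Indeed, $L_u\subset L$ by \eqref{cut}. Conversely, a point $a\in L$ is at some distance $r>0$ from the ancestor's branch. By \eqref{cut}, the points of $T^\circ$ at distance less than $r/2$ from $a$ all lie in the same $T_i$. Hence $a\in L_i$, and we iterate. In particular, $L$ is empty on extinction.

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Fix $\beta\in(0,\omega)$. We select lineages whose endpoints are well separated, and then run a percolation on them.

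\emph{Selection.} By \eqref{strict} there is $N$ with $\EE[\sum_{|v|=N}\chi(v)^\beta]=\M(\beta)^N>2$, the value $\infty$ being allowed. The terms with $\chi(v)>1$ contribute at most $\EE[W_N]=1$. For $\eps>0$, call $wv$ a \emph{successor} of $w$ if
\[
v\in\{1,\dots,\lfloor1/\eps\rfloor\}^N,\qquad \eps\le\frac{\chi(wv)}{\chi(w)}\le1,\qquad d_T(\rho_w,\rho_{wv})\ge\eps\chi(w)^\alpha .
\]
Birth ages are positive, so by monotone convergence we can fix $\eps$ such that
\begin{equation}\label{supercrit}
\EE\Big[\sum_{v\text{ successor of }\varnothing}\chi(v)^\beta\Big]>1 .
\end{equation}

A \emph{chain} is an infinite sequence $\ell=(\ell_0=\varnothing,\ell_1,\dots)$ in which each term is a successor of the previous one. The compact sets $T_{\ell_k}$ decrease to a single point $\pi(\ell)$, the \emph{end} of the chain. By \eqref{cut},
\[
d_T(\pi(\ell),\rho_{\ell_k})\ge d_T(\rho_{\ell_{k+1}},\rho_{\ell_k})\ge\eps\chi(\ell_k)^\alpha>0\qquad\text{for all }k.
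\]
By \eqref{cut} again, $\pi(\ell)$ lies on no branch of generation less than $kN$. As $k$ is arbitrary, $\pi(\ell)\in L$. Likewise, if $w=\ell_k$ is the last common term of two distinct chains $\ell$ and $\ell'$, then
\begin{equation}\label{sep}
d_T(\pi(\ell),\pi(\ell'))\ge d_T(\pi(\ell),\rho_{\ell_{k+1}})\ge\eps\chi(\ell_{k+1})^\alpha\ge\eps^{1+\alpha}\chi(w)^\alpha .
\end{equation}

\emph{Percolation.} Given the population, open the link from each $w$ to each of its successors $w'$ independently, with probability $(\chi(w')/\chi(w))^\beta$. Let $\Theta$ be the conditional probability that some chain has all its links open. Unconditionally, the open cluster of $\varnothing$ is a Galton--Watson tree with bounded offspring, and it is supercritical by \eqref{supercrit}. Hence $\theta:=\PP(\Theta>0)>0$.

Fix the population and a set $U\subset T$. Suppose that at least two chains end in $U$, and let $w$ be the last term common to all the chains ending in $U$. For one of them to be open, the links from $\varnothing$ to $w$ must be open. Two of these chains split at $w$, so by \eqref{sep} this has probability
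\[
\chi(w)^\beta\le\big(\eps^{-1-\alpha}\diam U\big)^{\beta/\alpha}.
\]
If exactly one chain $\ell$ ends in $U$, it is open with probability $\lim_k\chi(\ell_k)^\beta$, which is zero because $\chi(u)^\alpha\le H_u$. Every countable cover $(U_j)$ of $L$ therefore satisfies
\[
\Theta\le\sum_j\big(\eps^{-1-\alpha}\diam U_j\big)^{\beta/\alpha}.
\]
So $\dim_{\mathrm H}L\ge\beta/\alpha$ on $\{\Theta>0\}$.

\emph{From positive probability to survival.} Define $\Theta_u$ like $\Theta$ from the rescaled population issued from $u$, and let $A$ be the event that $\Theta_u>0$ for some $u$. By \eqref{cover}, $\dim_{\mathrm H}L\ge\beta/\alpha$ on $A$. Whenever generation $n$ is non-empty, $\PP(A\mid\F_n)\ge\theta$. Since $\PP(A\mid\F_n)\to\mathbf 1_A$ a.s., the event $A$ holds a.s.\ on survival. Let $\beta\uparrow\omega$ along a sequence.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
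Let $q>D$. By Proposition \ref{tail}, for every $n$,
\[
\EE\Big[\sum_{|u|=n}(H_u\wedge1)^q\Big]\le\EE[W_n]\int_0^1qt^{q-1}Kt^{-D}\,\dd t=\frac{Kq}{q-D}.
\]
Since $\sup_{|u|=n}H_u\to0$, Fatou's lemma gives $\liminf_n\sum_{|u|=n}H_u^q<\infty$ a.s. By \eqref{cover}, the sets $T_u$ with $|u|=n$ cover $L$, and $\diam T_u\le2H_u$. So $L$ has finite $q$-dimensional Hausdorff measure. Let $q\downarrow D$ along a sequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} E.~A\"id\'ekon, Y.~Hu and Z.~Shi. Boundedness of discounted tree sums. \emph{Acta Math. Sin. (Engl. Ser.)} 42 (2026), 1639--1661. arXiv:2409.01048.

\bibitem{AB} D.~Aldous and A.~Bandyopadhyay. A survey of max-type recursive distributional equations. \emph{Ann. Appl. Probab.} 15 (2005), 1047--1110.

\bibitem{AD} G.~Alsmeyer and P.~Dyszewski. Thin tails of fixed points of the nonhomogeneous smoothing transform. arXiv:1510.06451.

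\bibitem{BCR} J.~Bertoin, N.~Curien and A.~Riera. \emph{Self-similar Markov trees and scaling limits}. arXiv:2407.07888.

\bibitem{Big} J.~D.~Biggins. Martingale convergence in the branching random walk. \emph{J. Appl. Probab.} 14 (1977), 25--37.

\bibitem{BK} D.~Buraczewski and K.~Kolesko. Linear stochastic equations in the critical case. \emph{J. Difference Equ. Appl.} 20 (2014), 188--209.

\bibitem{CHQ} N.~Curien, X.~Hu and D.~Qian. Critical self-similar Markov trees. arXiv:2603.16408.

\bibitem{Fal} K.~J.~Falconer. Random fractals. \emph{Math. Proc. Cambridge Philos. Soc.} 100 (1986), 559--582.

\bibitem{HM} B.~Haas and G.~Miermont. The genealogy of self-similar fragmentations with negative index as a continuum random tree. \emph{Electron. J. Probab.} 9 (2004), 57--97.

\bibitem{Ly90} R.~Lyons. Random walks and percolation on trees. \emph{Ann. Probab.} 18 (1990), 931--958.

\bibitem{Ly97} R.~Lyons. A simple path to Biggins' martingale convergence for branching random walk. In \emph{Classical and Modern Branching Processes}, Springer, 1997, 217--221.

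\bibitem{LP} R.~Lyons and Y.~Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Mas} M.~Ma\'slanka. Tail asymptotics of maximums on trees in the critical case. arXiv:1609.00993.

\bibitem{Shi} Z.~Shi. \emph{Branching Random Walks}. Lecture Notes in Mathematics 2151, Springer, 2015.

\bibitem{SB} A.~Skiredj and I.~Berrada. Persistent occupation and critical marked sums on branching random walks. arXiv:2610.33897.

\bibitem{Zh} Z.~Zhang. Boundedness of discounted branching random walks via generic chaining. arXiv:2602.18919.

\end{thebibliography}
\end{document}
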